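# The Poles of $n$-dimensional Lorentzian Spin Networks, and their Non-Archimedean Counterparts

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper has two parts. In the first we study the simple spin networks of $SO_0(n-1,1)$, for every $n\ge3$, as functions of complex labels. We find the exact domain of absolute convergence for every graph, and in particular for the $n$-simplex. For every 3-edge-connected graph we then continue the evaluation meromorphically to all labels and determine all of its poles. The evaluation is an entire function times an explicit product of Gamma functions, attached to the cuts whose two sides are connected and have no bridge. Every pole of this product is a pole of the evaluation. For instance, the poles of the Lorentzian $10j$ symbol come from its five vertices only.

In the second part we prove the corresponding result on Bruhat-Tits trees, where the evaluation is rational and the same cuts give its exact denominator. The non-archimedean state sum is then shown to be finite on every triangulation.

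## 1 Introduction

In [1], García-Islas extended the Feynman graph evaluation of spin networks [2] to Lorentzian quantum gravity in $n$ dimensions. He gave evidence, short of a proof, that the $n$-simplex converges when its labels belong to the principal series. He also proposed a $p$-adic model and left its convergence open.

For $n=4$, the Barrett-Crane simplex [3] was shown to be finite in [4]. Christensen [5] gave a second proof by spanning trees, which also applies to the $n$-simplex for $n\ge4$. Kamiński [6] proved the conjecture of [4] that, for $n=4$, every 3-edge-connected graph is integrable. These results concern unitary labels.

Complex labels are better understood for the tetrahedron. Venkatesh and Wang [7] obtained its analytic continuation and closed formulas for $SO_3$ over a local field, which covers $n=3$, $n=4$ and the trees. For Witten diagrams, where the same kernels occur, Yuan [8] conjectured rules for the poles in the labels on the basis of examples. One rule attaches poles to each vertex, and another to each vertex created by contracting loops.

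In this paper we determine the poles for all 3-edge-connected graphs in all dimensions (Theorem 2). The answer agrees with those two rules, although our graphs have no legs on the boundary. Continuation by resolution of singularities is classical [9], and our blow-ups are of the kind used in [10]. Power counting near the boundary of hyperbolic space appears in [6], and the flat limit of a spin network in [1, 11]. The new steps are the cancellation caused by a bridge and the proof that nothing else cancels.

In section 2 we state the theorems, prove convergence and continuation, and remove the spurious poles. In section 3 we use the Newtonian limit to show that all remaining poles are present. Section 4 treats the non-archimedean case.

## 2 Lorentzian spin networks

Put $h=n-2$ and $p=h/2$. The internal space is the hyperbolic space
$$\mathbf H=\{x\in\mathbf R^n:[x,x]=1,\ x_0>0\},\qquad [x,y]=x_0y_0-x_1y_1-\dots-x_{n-1}y_{n-1},$$
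of dimension $h+1$. We write $r$ for the distance and $z=\cosh r=[x,y]$. The propagator with label $s\in\mathbf C$ is
$$K_s(r)=\frac{\Gamma(\frac{n-1}2)}{\sqrt\pi\,\Gamma(\frac{n-2}2)}\int_0^\pi(\cosh r-\cos\theta\sinh r)^{s-p}\sin^{n-3}\theta\,d\theta .\tag{1}$$
The principal series is $s=i\rho$ with $\rho$ real. We use the following standard facts [12].

- $K_s$ is entire and even in $s$. It satisfies $K_s(0)=1$, $K_p=1$ and $\Delta K_s=(s^2-p^2)K_s$.
- $|K_s(r)|\le K_{\operatorname{Re}s}(r)\le C(1+r)e^{(|\operatorname{Re}s|-p)r}$, and $K_0(r)\ge C'e^{-pr}$.
- For $s\notin\mathbf Z$ and $r>0$ we have $K_s=c(s)\Phi_{p-s}+c(-s)\Phi_{p+s}$, where
$$\Phi_\lambda(r)=e^{-\lambda r}\,{}_2F_1(p,\lambda;\lambda-p+1;e^{-2r}),\qquad c(s)=\frac{\Gamma(2p)\Gamma(s)}{\Gamma(p)\Gamma(p+s)}.\tag{2}$$
Whenever $\operatorname{Re}s>0$, $K_s(r)\sim c(s)e^{(s-p)r}$ as $r\to\infty$.
- Every smooth radial $f$ of compact support can be written as $\int_0^\infty\hat f(\rho)K_{i\rho}\,|c(i\rho)|^{-2}d\rho$ with $\hat f$ rapidly decreasing.

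Let $G=(V,E)$ be a finite connected graph. Multiple edges are allowed, and loops are discarded because they contribute $1$. To evaluate $G$, we fix one vertex $o$, the root, and integrate over the others:
$$I_G(s)=\int_{\mathbf H^{V\setminus o}}\prod_{e\in E}K_{s_e}(r_e)\prod_{v\ne o}dx_v .\tag{3}$$
An absolutely convergent integral of this kind does not depend on the root, since integrating out all but two vertices leaves a function of their distance.

A *cut* is an unordered partition of $V$ into two non-empty sides $S$ and $S^c$. Its set of crossing edges is $\partial S$, and $k_S=|\partial S|$. Distinct cuts have distinct sets $\partial S$. The graph is *3-edge-connected* if $k_S\ge3$ for all cuts. We call a cut *solid* if the graphs induced on both sides are connected and have no bridge, that is, no edge whose removal disconnects them. A single vertex counts as such a side.

**Theorem 1.** *The integral (3) converges absolutely if and only if*
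$$\sum_{e\in\partial S}\big(p-|\operatorname{Re}s_e|\big)>h\quad\text{for every cut }S.\tag{4}$$
*For the principal series this says that $G$ is 3-edge-connected.*

**Theorem 2.** *Let $G$ be 3-edge-connected. Then $I_G$ continues meromorphically to $\mathbf C^E$, and*
$$I_G(s)=\mathcal E_G(s)\prod_{S\text{ solid}}\ \prod_{\epsilon\in\{\pm1\}^{\partial S}}\Gamma\bigg(\frac{(k_S-2)p+\sum_{e\in\partial S}\epsilon_es_e}{2}\bigg)$$
*with $\mathcal E_G$ entire. The poles of $I_G$ are simple, and they are exactly the hyperplanes*
$$\sum_{e\in\partial S}\epsilon_es_e=(k_S-2)p+2j,\qquad j=0,1,2,\dots,\tag{5}$$
*with $S$ solid and $\epsilon$ arbitrary.*

Since the right side of (5) is positive, such a hyperplane determines $S$, $\epsilon$ and $j$.

### 2.1 The $n$-simplex

The $n$-simplex is the complete graph on $n+1$ vertices. Its smallest cut has $n$ edges, so by Theorem 1 it converges whenever all $|\operatorname{Re}s_e|<(n-2)^2/2n$. This width cannot be increased.

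A cut of the $n$-simplex is solid unless one side has exactly two vertices. For $n=3$ and $n=4$, only the cuts around a single vertex remain. Thus the poles of the Lorentzian $10j$ symbol are exactly
$$\pm s_a\pm s_b\pm s_c\pm s_d\in\{2,4,6,\dots\},$$
where $a,b,c,d$ are the four edges at one vertex. Other cuts first contribute for $n=5$, where the six vertices split into two triangles.

**The theta symbol.** A direct check is possible for $n=4$, where $K_s=\sinh(sr)/(s\sinh r)$. We use $\int_0^\infty\sinh(ar)\,dr/\sinh r=\frac\pi2\tan\frac{\pi a}2$. Two vertices joined by three edges then have the value
$$\frac{\pi^2}{2s_1s_2s_3}\sum_{\epsilon_2,\epsilon_3=\pm1}\epsilon_2\epsilon_3\tan\frac{\pi(s_1+\epsilon_2s_2+\epsilon_3s_3)}2 .$$
Its poles are $\pm s_1\pm s_2\pm s_3\in\{1,3,5,\dots\}$, in agreement with (5).

### 2.2 The convergence

**More general integrals.** For $\lambda\in\mathbf C^E$ and functions $g_e\in C^\infty[0,1]$, put
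$$J(\lambda,g)=\int_{\mathbf H^{V\setminus o}}\prod_ez_e^{-\lambda_e}g_e(z_e^{-2})\prod_{v\neq o}dx_v,\qquad \mu_S=\sum_{e\in\partial S}\lambda_e-h .$$

**Proposition 3.** *The integral $J$ converges absolutely when all $\operatorname{Re}\mu_S>0$. It continues meromorphically to $\mathbf C^E$, with at most simple poles on the hyperplanes $\mu_S=0,-2,-4,\dots$. For each $N\ge1$, the function*
$$J_N=J\cdot\prod_S\prod_{i=0}^{2N-1}(\mu_S+i)$$
*is holomorphic in the region where all $\operatorname{Re}\mu_S>-2N$. If $\operatorname{Re}\lambda$ stays in a compact subset of this region, there are $C$ and $M$ such that*
$$|J_N(\lambda,g)|\le C(1+|\lambda|)^M\prod_e\|g_e\|_{C^M}.\tag{6}$$

*Proof.* Compactify each copy of $\mathbf H$ to the closed Klein ball. Take a finite smooth partition of unity on the product, so fine that on the support of each piece all vertices avoid some boundary point. Send that point to infinity and use half-space coordinates $(\xi,\eta)\in\mathbf R^h\times\mathbf R_+$. Then
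$$dx=\frac{d\xi\,d\eta}{|\eta|^{h+1}},\qquad \frac1{z_{uv}}=\frac{2|\eta_u\eta_v|}{Q_{uv}},\qquad Q_{uv}=|\xi_u-\xi_v|^2+\eta_u^2+\eta_v^2 .$$
The Klein coordinates are smooth functions of $(\xi,\eta^2)$. Hence each cutoff extends to a smooth function of compact support which is even in every $\eta_v$. At the cost of a power of $2$, we may integrate each $\eta_v$, $v\ne o$, over all of $\mathbf R$.

A *cluster* of a configuration is a maximal non-empty set of vertices with $\eta_v=0$ and a common $\xi_v$. Thus $\eta_v$ vanishes exactly when $v$ is in a cluster, and $Q_{uv}$ vanishes exactly when $u$ and $v$ are in the same cluster. The root is never in a cluster.

For a set $W$ of vertices, let $U_W$ be the vector space of $(\xi_v,\eta_v)_{v\in W}$ modulo common translations of the $\xi_v$. Its dimension is $(h+1)|W|-h$. For $u,v\in W$, the function $\eta_v$ is a linear form on $U_W$ and $Q_{uv}$ is a quadratic form. Near any configuration, the components $\zeta_W\in U_W$ of its clusters are part of a coordinate system, and they vanish at that configuration.

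Choose one cluster $W$ and blow up $\zeta_W=0$. In a chart this means $\zeta_W=t_W\theta$, with $t_W\in\mathbf R$ and $\theta$ in an affine hyperplane of $U_W$ not containing $0$. For $u,v\in W$, the substitution extracts $t_W$ from $\eta_v$ and $t_W^2$ from $Q_{uv}$. Its Jacobian is $t_W^{(h+1)(|W|-1)}$.

Now consider a point $t_W=0$, $\theta=\theta_0$. Since $\theta_0\neq0$, the clusters $W'$ of $\theta_0$ are proper subsets of $W$. The components of $\theta$ in the spaces $U_{W'}$ are independent linear forms vanishing at $\theta_0$, so they are part of a coordinate system on the hyperplane. We are therefore in the same situation as before, with $W$ replaced by the sets $W'$.

We repeat this step. It lowers the sum of $|W|^2$ over the clusters still to be treated, so the process ends. Each exceptional fibre is a compact projective space, so finitely many charts and a further partition of unity suffice at each step.

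A final chart has coordinates $t_S$, indexed by a family $\mathcal N$ of non-empty subsets of $V\setminus o$, together with other coordinates $t'$. Up to smooth non-vanishing factors,
$$\eta_v=\prod_{S\ni v}t_S,\qquad Q_{uv}=\prod_{S\ni u,v}t_S^2,\qquad\text{Jacobian}=\prod_St_S^{(h+1)(|S|-1)},$$
where $S$ runs over $\mathcal N$. It follows that $z_e^{-1}$ is a smooth positive function times $\prod_{S:\,e\in\partial S}|t_S|$. In particular $z_e^{-2}$ is smooth. The measure is a smooth density times $\prod_S|t_S|^{-h-1}$. Hence $J$ is a finite sum of integrals
$$\int\prod_{S\in\mathcal N}|t_S|^{\mu_S-1}\,a(t,t';\lambda,g)\,dt\,dt',\tag{7}$$
where $a$ is smooth, has fixed compact support, and is entire in $\lambda$.

These integrals converge when all $\operatorname{Re}\mu_S>0$. Integration by parts in each $t_S$ gives
$$\prod_{i=0}^{2N-1}(\mu+i)\int|t|^{\mu-1}a\,dt=\int|t|^{\mu+2N-1}\,\partial_t^{2N}a\,dt,$$
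which proves the continuation and (6). Only the part of $a$ which is even in $t_S$ contributes to (7). Its odd Taylor coefficients vanish, so there are no poles at odd $\mu_S$. ∎

**Proof of Theorem 1.** Write $m_e=p-|\operatorname{Re}s_e|$. For every $\delta>0$ we have $|K_{s_e}|\le Cz^{\delta-m_e}$. So (4) is sufficient, by Proposition 3 with $g_e=1$.

Suppose instead that a cut $S$ violates (4). Choose a base vertex in each side, one of them the root, and keep every vertex within distance $\delta$ of its base vertex. For small $\delta$, the kernels inside the sides have modulus at least $1/2$.

If the base vertices are a distance $r$ apart, each edge of $\partial S$ has length within $2\delta$ of $r$. For large $r$ its kernel has modulus at least $Ce^{-m_er}$. The only exception is when $s_e=i\rho\ne0$ and $r$ is near a zero of $\cos(\rho r+\arg c(i\rho))$. Taking $\delta$ and $C$ small makes the density of the exceptional $r$ less than $1/2$. The sphere of radius $r$ has volume of order $e^{hr}$, so the integral of the modulus diverges. ∎

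### 2.3 The continuation

From now on $G$ is 3-edge-connected. Let $\chi$ be a smooth function of $z^{-2}$, equal to $1$ near $0$ and to $0$ on $[1/2,1]$. Define
$$K_s^+=\chi\,c(s)\Phi_{p-s}+\tfrac12(1-\chi)K_s,\qquad\text{so that}\qquad K_s=K_s^++K_{-s}^+ .$$
Since $e^{-r}=z^{-1}/(1+\sqrt{1-z^{-2}})$, we have $K_s^+=z^{s-p}g_s(z^{-2})$ with $g_s\in C^\infty[0,1]$. The function $g_s$ is meromorphic in $s$, with at most simple poles at the integers.

For real $\rho$, each norm $|\rho|\,\|g_{i\rho}\|_{C^M}$ is bounded by a polynomial in $|\rho|$. This follows from (1), (2) and Stirling's formula, because the $l$-th coefficient of ${}_2F_1(p,p-i\rho;1-i\rho;\cdot)$ is bounded by a polynomial in $l$, uniformly in $\rho$.

On the domain (4), away from integer labels, we now have
$$I_G(s)=\sum_{\epsilon\in\{\pm1\}^E}J\big((p-\epsilon_es_e)_e,\ (g_{\epsilon_es_e})_e\big).\tag{8}$$
The right side is meromorphic on $\mathbf C^E$. Its possible poles are simple. They lie on the hyperplanes (5), for arbitrary cuts, and on the hyperplanes $s_e\in\mathbf Z$.

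We shall use the following remark twice. Fix an edge $e_0$ and the kernel on it. Every cut contains another edge, so the integral converges when the other $\operatorname{Re}\lambda_e$ are large. By continuation in those $\lambda_e$, *any linear identity between kernels on $e_0$ holds also for the continued integrals.*

The residues of $K_s^+$ and $K_{-s}^+$ at an integer add up to zero, because $K_s$ is entire. By the remark, (8) has no poles on $s_e\in\mathbf Z$. Thus $I_G$ is an entire function times the Gamma product of Theorem 2 taken over *all* cuts.

### 2.4 The cuts which do not contribute

Since $I_G$ is even in each label, it is enough to study (5) with all $\epsilon_e=+1$. Fix a cut $S$ and write
$$B=\partial S,\qquad \lambda_e=p-s_e\quad(e\in B),\qquad\mu=\mu_S .$$
The hyperplane in question is $\mu=-2j$. Let $I^+$ be the sum of the terms of (8) with $\epsilon_e=+1$ on $B$. The other terms have no pole on this hyperplane.

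Let $a_r$ be the boost of rapidity $r$ along $x_1$, and put $t=e^{-r}$. Then
$$2[a_rx,y]=t^{-1}(\alpha_0+\alpha_1t+\alpha_2t^2),\tag{9}$$
$$\alpha_0=(x_0+x_1)(y_0-y_1)>0,\qquad\alpha_1=-2\sum_{i\ge2}x_iy_i,\qquad\alpha_2=(x_0-x_1)(y_0+y_1).$$

**A side with a bridge.** Suppose that both sides are connected and that $e_0=uv$ is a bridge of $S$. It splits $S$ into $S_1\ni u$ and $S_2\ni v$. Let $\nu$ be the sum of the $\lambda_e$ over the edges of $B$ which end in $S_1$, and put
$$P(X)=\prod_{i=0}^{2j}\big(X-(\nu+i)(\nu+i-h)\big).$$
The radial Laplacian is $(z^2-1)\partial_z^2+(h+1)z\partial_z$. It preserves the class of kernels $z^{-\lambda}g(z^{-2})$, acting on $g$ by a differential operator with polynomial coefficients. Let $J^P$ denote $J$ with the kernel $f$ on $e_0$ replaced by $P(\Delta)f$.

**Lemma 4.** *For every $g$, the function $J^P$ has no pole on $\mu=-2j$.*

*Proof.* Put the root in $S^c$. Assume first that $g_e$ vanishes near $0$ for every $e\notin B$, so that these kernels have compact support. Then the configuration $y$ of $S^c$ ranges over a compact set, and $S$ has bounded diameter. Integrating over $S_1\setminus u$ and $S_2\setminus v$ gives
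$$J^P=\int d\sigma(y)\iint\big(P(\Delta)f\big)(x,x')\,A_1(x,y)\,A_2(x',y)\,dx\,dx',$$
where $d\sigma$ includes the kernels inside $S^c$.

Use polar coordinates $(r,\omega)$ about the root for $x$. By (9), $A_1$ is $t^\nu$ times a function of $(t,\omega,y)$ which is smooth up to $t=0$ and entire in $\lambda$. The same holds for $A_2$, with exponent $\mu+h-\nu$. In these coordinates
$$\Delta=(t\partial_t)^2-h\,\frac{1+t^2}{1-t^2}\,t\partial_t+\frac{4t^2}{(1-t^2)^2}\Delta_\omega ,$$
so $\Delta-\nu(\nu-h)$ maps $t^\nu C^\infty$ into $t^{\nu+1}C^\infty$. Consequently $P(\Delta)A_1=O(t^{\operatorname{Re}\nu+2j+1})$.

Since $f$ has compact support, we may move $P(\Delta)$ from $f$ to $A_1$. The distance from $x$ to $x'$ is bounded, and $dx$ is of order $t^{-h-1}dt\,d\omega$. The resulting integral therefore converges and is holomorphic for $\operatorname{Re}\mu>-2j-1$. This proves the lemma for such $g$.

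For the general case, choose a small open subset of the hyperplane $\mu=-2j$, and take $N$ so large that (6) applies there. The assertion is that $J_N^P$ vanishes on this subset. By (6), this property passes to limits in $C^M$, for a fixed $M$.

A function $w^{M+1}g(w)$ is a $C^M$ limit of functions vanishing near $w=0$. Hence the lemma holds when $g_e$ is divisible by $w^{M+1}$ for all $e\notin B$. But multiplying $g_e$ by $w^{M+1}$ is the same as adding $2M+2$ to $\lambda_e$. This shift changes neither $\mu$ nor $\nu$, so the lemma holds for all $g$. ∎

Now $P(\Delta)K_{s_{e_0}}=P(s_{e_0}^2-p^2)K_{s_{e_0}}$. By the remark of section 2.3 and Lemma 4, the product $P(s_{e_0}^2-p^2)\,I^+$ has no pole on $\mu=-2j$. The first factor does not vanish identically there, since $s_{e_0}$ is a free coordinate on the hyperplane and $\nu$ does not involve it. Hence $I_G$ has no pole there.

**A disconnected side.** Suppose that a side is disconnected. Join the components of each side by a tree of new edges, and call the resulting graph $G'$. Both sides are now connected, and the new edges are bridges in them. By the previous case, $I_{G'}$ is an entire function times Gamma factors of cuts other than $S$.

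Since $K_p=1$, setting the new labels equal to $p$ gives $I_G$, first on the domain (4) and then everywhere. After this substitution, the factors of a cut $S'\neq S$ depend on exactly the labels of the edges of $G$ in $\partial S'$. They therefore have no pole on a hyperplane belonging to $S$.

This proves that the function $\mathcal E_G$ of Theorem 2 is entire.

## 3 The Newtonian limit and the remaining poles

Let $S$ be solid, put $k=|B|$, and keep the notation of section 2.4. We assume that $I^+$ has no pole on $\mu=-2j$ and derive a contradiction. This will complete the proof of Theorem 2.

Choose a spanning tree in each side. Let $T$ be the set of their edges, and let $R$ be the set of edges outside $T\cup B$. Put $\lambda^0=(h-2j)/k$.

**From labels to test functions.** Take the labels outside $B$ to be imaginary and non-zero. Let those on $B$ vary in the connected set
$$\Omega=\{\operatorname{Re}\lambda_e>\lambda^0-1,\ s_e\notin\mathbf Z\text{ for all }e\in B\}.$$
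Choose $N$ so that $\operatorname{Re}\mu_{S'}>-2N$ there for every cut $S'$, and define
$$P_0=\prod_{i=0}^{2N-1}(\mu+i),\qquad P_1=\prod_{S'\ne S}\ \prod_{\pm}\ \prod_{i=0}^{2N-1}(\mu_{S'}+i).$$
The middle product runs over the choices $\lambda_e=p\pm s_e$ for $e\in\partial S'\setminus B$. Thus $P_1$ is a polynomial in the labels on $B$ and in the squares of the other labels.

By Proposition 3, $P_0P_1I^+$ is holomorphic on $\Omega$. For $s_e=i\rho_e$ on $T$, it is bounded by a polynomial in the $|\rho_e|$ times $\prod_T|\rho_e|^{-1}$, locally uniformly on $\Omega$. By our assumption, it vanishes on $\mu=-2j$.

Let $f=(f_e)_{e\in T}$ be smooth radial functions of compact support. Write $I^+[f]$ for $I^+$ with $K_{s_e}$ replaced by $f_e$ on $T$, and extend this linearly to sums of products. Write $P_1f$ for the result of applying $P_1$ with $s_e^2$ replaced by $\Delta+p^2$ acting on $f_e$.

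When $\operatorname{Re}\lambda_e>p$ on $B$, all the integrals converge absolutely, and spherical inversion gives
$$P_0\,I^+[P_1f]=\int P_0P_1I^+\ \prod_{e\in T}\hat f_e(\rho_e)\,|c(i\rho_e)|^{-2}\,d\rho_e .$$
The weight $|c(i\rho)|^{-2}$ is $O(\rho^2)$ at $0$ and grows polynomially. So the right side is holomorphic on $\Omega$, and the identity persists there. We conclude that
$$I^+[P_1f]\ \text{ has no pole on }\mu=-2j,\quad\text{for every }f.\tag{10}$$

**The residue.** Choose a base vertex in each side, the one in $S^c$ being the root. Let $x$ and $y$ be configurations of $S$ and $S^c$, both with their base vertex at the origin. Let $d\sigma(x,y)$ be the volume element times the kernels on $T\cup R$. It has compact support. By rotation invariance,
$$I^+[f]=|\mathbf S^h|\int_0^\infty\sinh^hr\,dr\int d\sigma\prod_{e\in B}K^+_{s_e}(r+b_e),$$
where $r+b_e$ is the length of $e$ when $S$ is placed at $a_rx$. By (9), applied to the ends of $e$, the function $b_e$ is analytic in $t$ near $0$ and solves
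$$e^{b_e}+t^2e^{-b_e}=\alpha_0+\alpha_1t+\alpha_2t^2.\tag{11}$$
Also $\sinh^hr\,|dr|=2^{-h}t^{-h-1}(1-t^2)^h|dt|$. Hence the residue of $I^+[f]$ at $\mu=-2j$ is $2^{-h}|\mathbf S^h|\prod_Bc(s_e)$ times the coefficient of $t^{2j}$ in
$$(1-t^2)^h\int d\sigma\prod_{e\in B}e^{-\lambda_eb_e}\,{}_2F_1\big(p,\lambda_e;\lambda_e-p+1;t^2e^{-2b_e}\big).\tag{12}$$

**The Newtonian limit.** Let $F_e$, $e\in T$, be smooth radial functions of compact support on $\mathbf R^{h+1}$. For large $L$ take
$$f_e(r)=F_e(Lr)\ \text{ on }T,\qquad s_e=iL\rho_e\ \text{ on }R,\qquad\lambda_e=\lambda^0+iL\tau_e\ \text{ on }B.$$
Here $\rho_e>0$, and the $\tau_e$ are real and non-zero with sum zero. Then $\mu=-2j$ and $c(s_e)\ne0$ on $B$.

Write the spatial coordinates of each vertex as $X_v/L$. The $X_v$ remain bounded on the support of $d\sigma$. As $L\to\infty$, the following hold uniformly for complex $|t|\le1/2$.

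- For an edge from $u\in S$ to $v\in S^c$, equation (11) gives $b_e=(X_u-X_v)_1/L+O(L^{-2})$. Thus $e^{-\lambda_eb_e}\to e^{-i\tau_e(X_u-X_v)_1}$.
- Each hypergeometric factor tends to $(1-t^2)^{-p}$, because $(\lambda+l)/(\lambda-p+1+l)\to1$ uniformly in $l\ge0$.
- By (1), the kernel on $e=uv\in R$ tends to the Newtonian kernel. This is the average of $e^{-i\kappa_e\cdot(X_u-X_v)}$ over $|\kappa_e|=\rho_e$.
- On the functions $f_e$, each power of $L^{-2}\Delta$ tends to the same power of the flat Laplacian.

In the limit, the dependence on $t$ is the overall factor $(1-t^2)^{-(k-2)p}$. Its coefficient of $t^{2j}$ is positive for every $j$.

The remaining integral is a Fourier transform. Orient the edges, with those of $B$ leaving $S$. Let $\mathcal V$ be the real vector space of flows $\kappa_e\in\mathbf R^{h+1}$ which are conserved at every vertex and have the form $\kappa_e=(\tau_e,0,\dots,0)$ on $B$. Such a flow is determined by the $\tau_e$, whose sum is zero, and by the $\kappa_e$ on $R$, which are arbitrary.

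Apply (12) to $P_1f$, divide by $L^{\deg P_1-(h+1)|T|}$, and let $L\to\infty$. Use the differences $X_u-X_v$ along $T$ as integration variables. Then (10) becomes
$$\Big\langle\Pi(\kappa)\prod_{e\in T}\tilde F_e(\kappa_e)\Big\rangle=0,\qquad \Pi(\kappa)=\prod_{S'\ne S}\prod_\pm\Big(\sum_{e\in\partial S'\setminus B}\pm|\kappa_e|+\sum_{e\in\partial S'\cap B}\tau_e\Big)^{2N}.\tag{13}$$
Here $\tilde F_e$ is the flat Fourier transform, the brackets average over the directions of the $\kappa_e$ on $R$, and $\Pi$ comes from the top degree part of $P_1$.

For fixed $\rho$ and $\tau$, $\Pi$ is a real polynomial in the $|\kappa_e|^2$, $e\in T$. Take the $F_e$ to be powers of the flat Laplacian applied to an approximate identity. Then linear combinations of the products $\prod\tilde F_e$ approximate $\Pi$ uniformly on compact sets, and (13) gives $\langle\Pi^2\rangle=0$. Since $\rho$ and $\tau$ were arbitrary, continuity shows that $\Pi$ vanishes on all of $\mathcal V$.

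**The contradiction.** If $G$ has only two vertices, then $\Pi=1$ and we are done. Otherwise we use the fact that $S$ is solid. Every $e\notin B$ lies on a cycle inside its own side, and this cycle can carry any vector. So $\{\kappa_e=0\}$ has codimension $h+1\ge2$ in $\mathcal V$.

The complement of these subspaces is therefore connected, and the factors of $\Pi$ are real analytic on it. One factor, belonging to a cut $S'$, must vanish identically there, and by continuity on all of $\mathcal V$.

As $S'\ne S$ and both sides of $S$ are connected, $\partial S'$ contains an edge $e_1\notin B$. By 3-edge-connectedness, every other edge lies on a cycle avoiding $e_1$. A generic combination of flows along these cycles, all in the first coordinate direction, has $\kappa_{e_1}=0$ and $\kappa_e\ne0$ for every $e\ne e_1$.

At this flow, $|\kappa_{e_1}|$ is not differentiable, while every other term of our factor is differentiable. The factor cannot vanish identically. This contradiction proves Theorem 2. ∎

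## 4 Non-Archimedean spin networks

Following [1], we replace $\mathbf H$ by the tree of valence $q+1$, with $q\ge2$, and integrals by sums. For prime $q$ this is the Bruhat-Tits tree of $PGL(2,\mathbf Q_q)$. The propagator is the spherical function [13]
$$\phi_s(r)=c_q(s)q^{(s-\frac12)r}+c_q(-s)q^{-(s+\frac12)r},\qquad c_q(s)=\frac{1-q^{-1-2s}}{(1+q^{-1})(1-q^{-2s})}.$$
For each $r$ it is a Laurent polynomial in $q^s$, and $\phi_{1/2}=1$. It satisfies $|\phi_s(r)|\le C(1+r)q^{(|\operatorname{Re}s|-1/2)r}$. For real $s$ it also satisfies $\phi_s(r)\ge C'q^{(|s|-1/2)r}$. We call the resulting evaluation $I^q_G$.

**Theorem 5.** *Let $G$ be 3-edge-connected. Then $I_G^q$ converges absolutely on the domain (4) with $h=1$, $p=1/2$. There it equals*
$$\mathcal E^q_G(s)\prod_{S\text{ solid}}\ \prod_{\epsilon\in\{\pm1\}^{\partial S}}\Big(1-q^{\,1-k_S/2+\sum_{e\in\partial S}\epsilon_es_e}\Big)^{-1},$$
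*where $\mathcal E^q_G$ is a Laurent polynomial in the $q^{s_e}$. None of the factors cancels.*

The contribution of a solid cut is the local $L$-factor, at $(k_S-2)/2$, of the tensor product of the representations crossing it.

*Proof.* Let $J(\lambda)$ be the sum of $\prod_eq^{-\lambda_er_e}$ over configurations with the root fixed, and put $\mu_S=\sum_{\partial S}\lambda_e-1$. A configuration spans a finite subtree. Suppressing its unmarked vertices of valence two gives one of finitely many marked trees $\gamma$.

The edges of $\gamma$ define distinct cuts $S$ and have lengths $\ell_S\ge1$. The distance $r_e$ is the sum of the $\ell_S$ with $e\in\partial S$. The number of configurations with these data is $n_\gamma\prod q^{\ell_S-1}$, where $n_\gamma$ counts the choices of distinct outgoing directions at the nodes. Therefore
$$J(\lambda)=\sum_\gamma n_\gamma\prod_{S\in\gamma}\frac{q^{-1-\mu_S}}{1-q^{-\mu_S}},\qquad I_G^q(s)=\sum_\epsilon J\big((\tfrac12-\epsilon_es_e)_e\big)\prod_ec_q(\epsilon_es_e).\tag{14}$$
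This gives convergence and rationality. The poles of $c_q$ cancel by the remark of section 2.3. What remains in the denominator are the displayed factors for all cuts. They are irreducible and pairwise coprime, and each occurs at most once.

Suppose that both sides of $S$ are connected, and take $\operatorname{Re}\lambda_e$ large for $e\notin B=\partial S$. We claim that on the hypersurface $q^{\mu_S}=1$,
$$(1-q^{-\mu_S})J=(1+q^{-1})\,Y_SY_{S^c},\qquad Y_S=\sum_x\prod_{e\subset S}q^{-\lambda_er_e}\prod_{e\in B}q^{-\lambda_e\beta(x_e)}.\tag{15}$$
Here $\beta$ is the Busemann function of an end of the tree, decreasing towards that end, and $x_e$ is the position of the end of $e$ in $S$. The sum runs over configurations of $S$ with a base vertex fixed at a point where $\beta=0$.

To prove (15), first truncate the kernels outside $B$ to finite support. When the base vertices are a large distance $r$ apart, an edge of $B$ has length $r+\beta(x_e)+\beta(y_e)$, each Busemann function pointing towards the other side. There are $(1+q^{-1})q^r$ vertices at distance $r$ from the root, and summing over $r$ gives (15) for the truncated kernels.

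Dominated convergence removes the truncation. Indeed, in (14) the sum over $\ell_S$ affects only $B$ and can be done first. All the other sums converge absolutely, because every other cut contains an edge outside $B$.

Now let $e_0$ be a bridge of $S$. Let $\nu$ be the sum of the $\lambda_e$ over the edges of $B$ which end beyond the bridge, as seen from the base vertex. The dependence of $Y_S$ on $\lambda=\lambda_{e_0}$ is the single factor
$$\sum_{x'}q^{-\lambda r(x,x')-\nu\beta(x')}=\frac{1-q^{-2\lambda}}{(1-q^{\nu-\lambda})(1-q^{1-\nu-\lambda})},\qquad\beta(x)=0.$$
This factorisation is an identity of rational functions, so we may put $\lambda=\frac12-s$. Multiplying by $c_q(s)$ gives
$$\frac{(1-q^{2s-1})(1-q^{-2s-1})}{(1+q^{-1})(q^s-q^{-s})(q^s+q^{-s}-q^{\nu-1/2}-q^{1/2-\nu})},$$
which is odd in $s$. The two signs of $\epsilon_{e_0}$ in (14) therefore cancel in the residue. A disconnected side is reduced to this case as in section 2.4, using $\phi_{1/2}=1$.

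Finally, let $S$ be solid. Take $s_e=\frac12-\frac1{k_S}$ on $B$ and $s_e=0$ elsewhere. Every other cut contains at least two edges outside $B$ and at least three in all, so it satisfies (4). The cut $S$ gives equality.

This point is a limit of real points of the domain (4), where all terms are positive. At the point itself the sum diverges, already over the configurations in which each side is collapsed to one vertex. By Fatou's lemma, $I^q_G$ is unbounded near it. Only one factor of the denominator vanishes there, namely that of $S$ with all signs $+1$, so this factor does not cancel. Evenness in the labels gives the other signs. ∎

**The state sum.** Triangulate a closed $n$-manifold, and label the faces of the dual complex by $s\in i[0,\pi/\log q]$. Let $dm$ be the Plancherel measure of the tree, which is a probability measure on this interval [13]. Let $\Theta_k$ be the evaluation of two vertices joined by $k$ edges. With the amplitudes of [1], the state sum is
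$$\mathcal Z=\int\prod_{\text{faces}}dm(s_f)\prod_{\text{edges}}\Theta_n^{-1}\prod_{\text{vertices}}I^q_{n\text{-simplex}} .$$

**Corollary 6.** *For every $n\ge3$ and every triangulation, $\mathcal Z$ converges absolutely.*

*Proof.* By Theorem 5, the $n$-simplex and the $\Theta_k$, $k\ge3$, are continuous on the compact set of labels. It is enough to show that $\Theta_k>0$. The unramified triple product formula (see [14]) reads
$$\Theta_3=\frac{1-q^{-1}}{(1+q^{-1})^2}\ \frac{\prod_{i=1}^3(1-q^{2s_i-1})(1-q^{-2s_i-1})}{\prod_{\pm\pm\pm}(1-q^{-1/2\pm s_1\pm s_2\pm s_3})}.$$
It also follows from (14), since both sides have the same residues in $q^{s_1}$ and vanish at $0$ and $\infty$. For imaginary labels the factors come in non-zero conjugate pairs, so $\Theta_3>0$.

Spherical inversion gives $\phi_{s_1}\phi_{s_2}=\int\Theta_3(s_1,s_2,s)\,\phi_s\,dm(s)$. For $k\ge4$, the bound on $\phi_s$ allows us to exchange sum and integral:
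$$\Theta_k(s_1,\dots,s_k)=\int\Theta_3(s_1,s_2,s)\,\Theta_{k-1}(s,s_3,\dots,s_k)\,dm(s).$$
Positivity follows by induction. ∎

## 5 Conclusions

We have found the domain of absolute convergence of every Lorentzian simple spin network, and the complete set of poles of every 3-edge-connected one, in every dimension. The poles arise when the two sides of a cut are separated by an infinite boost, and they survive exactly when both sides are connected and have no bridge. The same rule holds on Bruhat-Tits trees, where the state sum proposed in [1] is finite on every triangulation.

We have not computed the entire factor $\mathcal E_G$. Networks with timelike edges or non-spherical intertwiners, and the convergence of the archimedean state sum, are not treated here.
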